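\documentclass[preprint,prd,nofootinbib,tightenlines,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{The gamma-ray excess and AMS-02 antiprotons with dark dwarf galaxies:
Dark matter annihilations switched on by gravitational time dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A dark matter (DM) origin of the Galactic center gamma-ray excess and of the possible AMS-02 antiproton excess is constrained by dwarf spheroidal galaxies. We show that the dwarf signal can be strongly suppressed for a constant $s$-wave cross section, with no resonance, threshold or light mediator. The DM is an asymmetric Dirac fermion that annihilates through its vector current and has a tiny, technically natural Majorana splitting $\delta$. The annihilation rate of a pair is proportional to $\sin^2(\delta\,\Delta\tau/2)$, where $\Delta\tau$ is the difference between the proper times of the two particles since the Big Bang. We obtain $\Delta\tau$ in closed form for every self-similar halo, and give bounds for more general histories. For $\delta\simeq2\times10^{-26}$ eV and velocity dispersions of 150 and 15 km/s, the Galactic signals are within about 3\% of the velocity independent ones. At a Galactic cross section of $(4$--$6)\times10^{-26}$ cm$^3$/s the rate inside a dwarf is 230--690 times smaller, compared with 10 times for a linear velocity law. A suppression of about 100 or more remains when Galactic DM passing through the dwarf is included.
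\end{abstract}

\maketitle

\section{Introduction}

The GeV gamma-ray excess at the Galactic center (GC) has the spectrum and roughly the intensity expected from weak scale dark matter (DM) annihilating into $b$ quarks \cite{Goodenough,Daylan,Calore}. Similar parameters describe a possible antiproton excess in the AMS-02 data \cite{Cuoco1,Cui,Cuoco2}, although its significance depends on the treatment of correlated errors \cite{Heisig}. The same annihilations should occur in dwarf spheroidal galaxies. A recent dwarf limit reaches a factor of 4.7 below the thermal cross section at 40 GeV, with systematic uncertainties that prevent a firm exclusion \cite{Raman}, and another analysis finds a weak excess \cite{Circiello}. It is therefore important to know how faint the dwarfs can be if the Galactic signals come from DM.

Jia \cite{Jia} proposed annihilation into degenerate partners that decay into $b\bar b$. For this four-quark final state the two signals require
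\begin{equation}
m\simeq100\text{--}150~{\rm GeV},\qquad
\langle\sigma v\rangle_{\rm eff}\simeq(2\text{--}6)\times10^{-26}~{\rm cm^3/s}. \label{target}
\end{equation}
The cross section of that model is linear in the relative velocity, which was found to suppress the dwarfs by a factor of about 5. To obtain the relic density as well, the mediator mass must equal $2m$ to one part in $10^4$.

Other mechanisms give a larger suppression. A kinematic threshold can close the annihilation in dwarfs \cite{Kopp}, but the Galactic rate of a thermal relic is then about $10^{-3}$ of the thermal value. A $p$-wave cross section needs a decaying parent particle \cite{Choquette} or an enhancement from a light field \cite{Background,Sommerfeld}. A resonance at Galactic velocities \cite{Murayama} needs a mass relation accurate to about $10^{-8}$. Antiparticles from late decays can escape the dwarfs if their recoil velocity is suitably chosen \cite{Hardy}. Closest to our aim is the dSphobic DM of Berlin, Foster, Hooper and Krnjaic \cite{Berlin}, in which scattering populates an excited state in the Milky Way and not in dwarfs. It uses a second mediator, many orders of magnitude lighter than the DM, which also contributes to the radiation density.

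Here we show that gravity alone can distinguish the two environments. We start from asymmetric DM with particle--antiparticle oscillations \cite{Buckley,Cirelli}. Tulin, Yu and Zurek \cite{Tulin} proved that annihilation through a vector current stays off as long as all particles oscillate in phase. They also noted that the momentum dependence of the frequency destroys this coherence, and estimated the time needed, including at Galactic velocities, as $1/(\delta v^2)$ for a splitting $\delta$. They left the calculation of this effect open. Cline, Gambini, McDermott and Puel \cite{Cline} studied such oscillations in halos, with the coherence destroyed by collisions, as a way to form cores. Dephasing by time dilation is also familiar in quantum mechanics \cite{Pikovski}.

We solve the collisionless problem in a halo. For a flat rotation curve the kinematic effect of Ref.~\cite{Tulin} does not accumulate, and the dephasing comes entirely from the gravitational redshift. The resulting annihilation rate grows as the fourth power of the velocity dispersion and then saturates, see Eq.~(\ref{main}). The Milky Way can be on the plateau while the dwarfs are far below it. To our knowledge, this is the first explanation of the excess that keeps the standard $\rho^2$ source in the Galaxy and strongly suppresses the dwarfs without a light field or a tuned mass relation. Its cost, relative to Refs.~\cite{Jia,Berlin}, is a primordial DM asymmetry.

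Section II introduces the model, and Section III derives the annihilation rate in a halo. Section IV applies it to the Milky Way and the dwarfs, and Section V concludes. Supporting derivations are in the appendices.

\section{Interactions of oscillating DM}

The hidden sector contains a Dirac fermion $\chi$ of mass $m$, a complex scalar $\phi=(\phi_1+i\phi_2)/\sqrt2$ of mass $m_\phi<m$, and an Abelian vector $Z'$ of mass $M>2m$. In unitary gauge,
\begin{eqnarray}
\mathcal L&\supset&\bar\chi(i\gamma^\mu D_\mu-m)\chi+|D_\mu\phi|^2-m_\phi^2|\phi|^2-\lambda|\phi|^4\nonumber\\
&&-\frac{\delta}{4}\left(\overline{\chi^c}\chi+{\rm h.c.}\right)-\mu\,\phi_1\Big(H^\dagger H-\frac{v_H^2}{2}\Big), \label{lag}
\end{eqnarray}
where $\chi$ and $\phi$ couple to $Z'$ with strengths $g_\chi$ and $g_\phi$, and $H$ is the standard model (SM) Higgs doublet. We take the coupling $|\phi|^2H^\dagger H$ to be negligible. The last term mixes $\phi_1$ with the Higgs boson by a small angle $\theta$, so that $\phi_1$ decays mainly into $b\bar b$. The Lagrangian respects a dark charge conjugation, $\chi\leftrightarrow\chi^c$, $\phi\leftrightarrow\phi^*$, $Z'\to-Z'$. This symmetry forbids kinetic mixing and makes $\phi_2$ stable. The relic abundance of $\phi_2$ is small for $\lambda\sim1$ (Appendix \ref{app:relic}).

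The Majorana term splits $\chi$ into states of mass $m\pm\delta/2$. It is the only term that violates $\chi$ number, so all corrections to $\delta$ are proportional to $\delta$. We will need $\delta\sim10^{-26}$ eV, which has no effect at freeze-out.

The DM annihilates through $\chi\bar\chi\to Z'^*\to\phi_1\phi_2$. Up to a phase the amplitude is $G\,\bar v\gamma^\mu u\,(k_1-k_2)_\mu$. At rest its spin averaged square is $8G^2m^4\beta_\phi^2$, which gives
\begin{equation}
\Sigma\equiv\frac12\,\sigma v_r=\frac{G^2m^2\beta_\phi^3}{8\pi},\qquad
G=\frac{g_\chi g_\phi}{M^2-4m^2},\qquad \beta_\phi=\sqrt{1-\frac{m_\phi^2}{m^2}}. \label{Sigma}
\end{equation}
The factor $1/2$ converts to the usual convention for self-conjugate DM. With a primordial asymmetry, freeze-out leaves a fractional asymmetry $P=(n_\chi-n_{\bar\chi})/(n_\chi+n_{\bar\chi})$. For the observed DM density it is the positive root of \cite{Graesser,Iminniyaz}
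\begin{equation}
P\simeq\tanh\left(P\,\Sigma/\Sigma_{\rm th}\right),\qquad \Sigma_{\rm th}\simeq2.2\times10^{-26}~{\rm cm^3/s}, \label{P}
\end{equation}
where $\Sigma_{\rm th}$ is the thermal cross section \cite{Steigman}. The derivation is recalled in Appendix \ref{app:relic}. For $\Sigma$ a few times $\Sigma_{\rm th}$, the remainder $1-P^2\simeq4e^{-2\Sigma/\Sigma_{\rm th}}$ is very small.

After oscillations begin, each particle is in a superposition $\xi_1|\chi\rangle+\xi_2|\bar\chi\rangle$. For two such particles, Fermi statistics gives
\begin{eqnarray}
\langle0|\bar\chi\gamma^\mu\chi|p,\xi;p',\xi'\rangle
&=&\xi_1\xi_2'\,\bar v(p')\gamma^\mu u(p)-\xi_2\xi_1'\,\bar v(p)\gamma^\mu u(p')\nonumber\\
&=&(\xi_1\xi_2'-\xi_2\xi_1')\,\bar v(p')\gamma^\mu u(p). \label{det}
\end{eqnarray}
The second line follows because $\bar v=-u^T\mathcal C^{-1}$ and $\mathcal C^{-1}\gamma^\mu$ is symmetric, with $\mathcal C$ the charge conjugation matrix. Thus two particles with the same $\xi$ cannot annihilate, whatever their momenta and spins. This is the selection rule of Ref.~\cite{Tulin}.

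Hidden sector loops do not spoil the rule in the $s$ wave. Two particles with the same $\xi$ must then form a spin singlet, and the $\chi\bar\chi$ singlet has $J^P=0^-$. Parity forbids its annihilation into two or three scalars, and four scalars are too heavy for $m_\phi>m/2$.

\section{DM annihilations in halos}

The two mass eigenstates follow the same geodesics and acquire the phases $e^{-i(m\pm\delta/2)\tau}$, where $\tau$ is the proper time since the Big Bang. We call $\tau$ the age of the particle. Collisions and matter effects are negligible (Appendix \ref{app:small}). A particle that started as $\chi$ or as $\bar\chi$ therefore has, respectively,
\begin{equation}
\xi=\Big(\cos\frac{\delta\tau}{2},\,-i\sin\frac{\delta\tau}{2}\Big)\quad\text{or}\quad
\xi=\Big(-i\sin\frac{\delta\tau}{2},\,\cos\frac{\delta\tau}{2}\Big).
\end{equation}
The squared modulus of the determinant in Eq.~(\ref{det}) is $\sin^2[\delta(\tau-\tau')/2]$ for a pair of like origin and $\cos^2[\delta(\tau-\tau')/2]$ for a pair of unlike origin. These cases have probabilities $(1\pm P^2)/2$, so the mean is $[1-P^2\cos\delta(\tau-\tau')]/2$. Averaging over the two ages, the number of annihilations per unit volume and time is
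\begin{equation}
\frac12\Big(\frac{\rho}{m}\Big)^2\Sigma\,F,\qquad F=1-P^2|C|^2,\qquad C=\langle e^{i\delta\tau}\rangle. \label{F}
\end{equation}
The brackets denote the average over the particles at the given point.

Each annihilation yields one visible scalar of energy $m$, against two in Ref.~\cite{Jia}. The quantity to compare with Eq.~(\ref{target}) is therefore
\begin{equation}
\langle\sigma v\rangle_{\rm eff}=\frac12\,\Sigma F. \label{eff}
\end{equation}

It remains to find the ages. Let $\Phi(\bm x,t)$ be the full Newtonian potential in physical coordinates centered on the halo. To first order in $\Phi$ and $v^2$,
\begin{equation}
\frac{d\tau}{dt}=1+\Phi-\frac{v^2}{2}. \label{clock}
\end{equation}
With $E=v^2/2+\Phi$, the equations of motion give
\begin{equation}
\frac{d}{dt}(\bm x\cdot\bm v)=v^2-\bm x\cdot\nabla\Phi,\qquad \frac{dE}{dt}=\partial_t\Phi. \label{eom}
\end{equation}
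For a flat rotation curve, $\bm x\cdot\nabla\Phi=v_c^2$ is constant, and the first equation shows that every bound orbit has the same time average of $v^2$. The kinetic term in Eq.~(\ref{clock}) then produces no growing age difference. The potential term must be kept.

In general the age depends on the whole orbit. This dependence can be removed by a scaling identity, of the kind known in mechanics as a generalized Noether theorem \cite{Zhang}. For any constant $\alpha$, Eq.~(\ref{eom}) implies
\begin{eqnarray}
\frac{d}{dt}\left(tE-\alpha\,\bm x\cdot\bm v\right)&=&(2\alpha-1)\Big(\Phi-\frac{v^2}{2}\Big)+\mathcal D,\label{identity}\\
\mathcal D&=&t\,\partial_t\Phi+\alpha\,\bm x\cdot\nabla\Phi-(2\alpha-2)\Phi.\nonumber
\end{eqnarray}
Consider a halo that grows self-similarly in a matter dominated background \cite{Fillmore,Bertschinger},
\begin{equation}
\Phi(\bm x,t)=t^{2\alpha-2}\,\varphi(\bm x/t^\alpha),\qquad\alpha>2/3, \label{selfsim}
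\end{equation}
up to a function of time that shifts all ages equally. The function $\varphi$ is arbitrary and need not be spherical. Substitution gives $\mathcal D=0$. At early times every particle follows the Hubble flow, with $\bm x\propto t^{2/3}$ and $\Phi\simeq x^2/9t^2$, so $tE-\alpha\,\bm x\cdot\bm v$ vanishes as $t^{1/3}$. Integrating Eq.~(\ref{identity}) from $t=0$ gives $(2\alpha-1)(\tau-t)=tE-\alpha\,\bm x\cdot\bm v$, or
\begin{equation}
\tau=\tau_0(\bm x,t)+\frac{t_*}{2}\Big|\bm v-\frac{\alpha\bm x}{t}\Big|^2,\qquad t_*=\frac{t}{2\alpha-1}. \label{age}
\end{equation}
Here $\tau_0$ is common to all particles at $\bm x$ and drops out of $|C|$. Equation (\ref{age}) holds through turnaround, infall and any number of orbits. It expresses the annihilation rate in terms of the present velocity distribution alone. The shift $\alpha\bm x/t$ is only $0.07\alpha$ km/s at 1 kpc today, and we neglect it.

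For a Gaussian velocity component of dispersion $\sigma$, one has $\langle e^{i\kappa v_i^2/2}\rangle=(1-i\kappa\sigma^2)^{-1/2}$. A Maxwellian with one-dimensional dispersion $\sigma$ thus gives our main result,
\begin{equation}
F=1-\frac{P^2}{(1+q^2)^{3/2}},\qquad
q=\delta\,t_*\sigma^2=\frac{\delta}{6.0\times10^{-27}~{\rm eV}}\;\frac{t_*}{t_0}\left(\frac{\sigma}{150~{\rm km/s}}\right)^2, \label{main}
\end{equation}
where $t_0=13.8$ Gyr. Its two limits are
\begin{equation}
F\simeq1-P^2+\tfrac32P^2q^2\quad(q\ll1),\qquad F\simeq1-P^2q^{-3}\quad(q\gg1).
\end{equation}
Apart from the remainder $1-P^2$, the rate is proportional to $\sigma^4$ in cold halos and constant in hot ones. The factor $F$ has no explicit dependence on the DM density.

Saturation does not require a Maxwellian. For an anisotropic Gaussian with principal dispersions $\sigma_i$, $|C|^2=\prod_i(1+\delta^2t_*^2\sigma_i^4)^{-1/2}$. More generally, let $K=v^2/2$ have a probability density $p(K)$ with a single peak of height $p_{\max}$. Then $|C|=|\int p(K)e^{i\delta t_*K}dK|$, and one integration by parts gives $|C|\le2p_{\max}/(\delta t_*)$.

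\section{Numerical estimates and constraints}

The numbers below are evaluations of the closed formulas. We take $m=120$ GeV, $m_\phi=100$ GeV and $M=350$ GeV, far from any resonance or threshold. By Eq.~(\ref{Sigma}), the range $\Sigma=(6$--$12)\times10^{-26}$ cm$^3$/s corresponds to $g_\chi g_\phi=0.47$--$0.67$.

The $b$ quarks have mean energy $m/2$, as in Ref.~\cite{Jia}, with a relative rms spread $\beta_\phi/\sqrt3\simeq0.3$ from the motion of $\phi_1$. Cascades of this type are known to describe the gamma-ray excess and to give antiproton spectra close to that of $b\bar b$ \cite{Escudero}. We adopt the normalization in Eq.~(\ref{target}) and do not refit the data.

\subsection{The Milky Way and the dwarfs with the DM relic density}

A static inner potential with a flat rotation curve corresponds to $\alpha=1$, so we set $t_*=t_0$ for the Milky Way. In this potential, an isothermal DM profile $\rho\propto r^{-\gamma}$ has $\sigma^2=v_c^2/\gamma$. For $v_c=220$ km/s and $\gamma=1.2$--2, this gives $\sigma\simeq155$--200 km/s. Simulations with baryons also find a hot inner halo \cite{McKeown}. We use $\sigma=150$ km/s.

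For a dwarf we use $\sigma=15$ km/s and again $t_*=t_0$. The latter choice is conservative. A static cusp with total density $\propto r^{-\gamma}$ has $\alpha=2/\gamma$, so an NFW cusp would have $t_*=t_0/3$. With our inputs, the rms age spread $\sqrt{3/2}\,\sigma^2t_*$ is about 4200 yr in the Milky Way and 42 yr in the dwarf. The mechanism works when $1/\delta$ lies between these times.

Equation (\ref{main}) gives $F_{\rm MW}\ge0.9$ in the Milky Way, with a dephasing contribution below $0.1$ in the dwarf, throughout the range
\begin{equation}
1.2\times10^{-26}~{\rm eV}\le\delta\le1.6\times10^{-25}~{\rm eV}.
\end{equation}
Thus $\delta$ needs only the right order of magnitude. Table \ref{tab} lists the ratio $R=F_{\rm d}/F_{\rm MW}$ of the dwarf and Galactic rates. The relic density is imposed through Eq.~(\ref{P}).

\begin{table}[htbp]
\caption{Galactic cross section and dwarf suppression. Cross sections are in units of $10^{-26}$ cm$^3$/s. The ratio $R$ counts annihilations among the particles of the dwarf. The last column adds the largest possible contribution of Galactic particles, Eq.~(\ref{Rtot}). For the same dispersions, a linear velocity law has $R=0.1$ and a $p$ wave has $R=0.01$.}
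\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\Sigma$ & $\delta$ (eV) & $1-P^2$ & $F_{\rm MW}$ & $\langle\sigma v\rangle_{\rm eff}^{\rm MW}$ & $R$ & bound on $R_{\rm tot}$\\ \hline
6  & $1.8\times10^{-26}$ & $1.8\times10^{-2}$ & 0.97 & 2.9 & $2.0\times10^{-2}$ & $2.6\times10^{-2}$\\
8  & $1.8\times10^{-26}$ & $2.8\times10^{-3}$ & 0.97 & 3.9 & $4.3\times10^{-3}$ & $1.0\times10^{-2}$\\
12 & $1.8\times10^{-26}$ & $7.3\times10^{-5}$ & 0.97 & 5.8 & $1.5\times10^{-3}$ & $7.3\times10^{-3}$\\
10 & $4.0\times10^{-27}$ & $4.5\times10^{-4}$ & 0.42 & 2.1 & $1.2\times10^{-3}$ & $1.5\times10^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

In the first three rows, $F$ is within 3.3\% of unity wherever $\sigma\ge150$ km/s. The gamma-ray and antiproton fluxes are both positive linear functionals of the source. The flux from this region is therefore within 3.3\% of its value for a constant cross section, at every energy and in every direction. Joint fits that assume a constant cross section need no correction for the velocity profile. The last row shows that the lower end of Eq.~(\ref{target}) can also be reached with a strong suppression, by dephasing the Galaxy only partly. In that case the source does depend on $\sigma(r)$.

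\subsection{Galactic DM inside a dwarf}

At this level of suppression, Galactic particles passing through the dwarf must be counted. Write $\rho=\rho_{\rm d}+\rho_{\rm h}$ for the dwarf and host contributions. Then $\rho C=\rho_{\rm d}C_{\rm d}+\rho_{\rm h}C_{\rm h}$, and Eq.~(\ref{F}) gives
\begin{equation}
\rho^2F=\rho_{\rm d}^2F_{\rm d}+\rho_{\rm h}^2F_{\rm h}+2\rho_{\rm d}\rho_{\rm h}\left[1-P^2\,{\rm Re}(C_{\rm d}C_{\rm h}^*)\right].
\end{equation}
The second term belongs to the smooth Galactic foreground, and the bracket is at most 2. Let $J=\int\rho_{\rm d}^2\,dl\,d\Omega$ and $D=\int\rho_{\rm d}\,dl\,d\Omega$. The cross section inferred from the dwarf, divided by the Galactic one, then obeys
\begin{equation}
R_{\rm tot}\le\frac{F_{\rm d}+2\epsilon}{F_{\rm MW}},\qquad\epsilon=\frac{2\rho_{\rm h}D}{J}. \label{Rtot}
\end{equation}
For Draco, $J\simeq10^{18.8}$ GeV$^2$/cm$^5$ and $D\simeq10^{18.5}$ GeV/cm$^2$ within $0.5^\circ$ \cite{Geringer}. The Galactic profile used in Ref.~\cite{Jia} has $\rho_{\rm h}\simeq2.8\times10^{-3}$ GeV/cm$^3$ at 80 kpc, so $\epsilon\simeq2.8\times10^{-3}$.

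A similar term occurs for any cross section that depends only on the relative velocity. Suppose the host is isothermal and the bulk velocity of the satellite is drawn from the same Maxwellian. Neglecting the small internal dispersion, dwarf--host pairs then have on average the same relative velocity distribution as host--host pairs. They annihilate with the Galactic cross section and contribute $\epsilon$ to $R_{\rm tot}$, even for a sharp threshold or resonance. The second and third rows of Table \ref{tab} are within a factor of 4 of this floor.

For comparison with published limits, the equivalent cross section into a single $b\bar b$ pair, at half the DM mass, is $R_{\rm tot}\langle\sigma v\rangle_{\rm eff}^{\rm MW}/2$. It is below $4\times10^{-28}$ cm$^3$/s in every row, against $(2$--$6)\times10^{-27}$ cm$^3$/s in Ref.~\cite{Jia}. This is an order of magnitude below the limit of Ref.~\cite{Raman}, and also below the future sensitivity of about $10^{-27}$ cm$^3$/s quoted in Ref.~\cite{Berlin}.

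\subsection{Dependence on the halo history}

Real halos are not exactly self-similar, and the entries of Table \ref{tab} depend on that approximation. Appendix \ref{app:history} proves two weaker bounds that do not use it.

The first holds for any history and velocity distribution of the dwarf. Let $\bm u$ and $\psi$ be the velocity and potential in a frame falling with it. For the particles that are now at a given point, let $w^2$ be the time average of the standard deviation of $\psi-u^2/2$. Then
\begin{equation}
F_{\rm d}\le1-P^2+(\delta\,t_0w^2)^2
=1-P^2+\left(\frac{\delta}{1.8\times10^{-26}~{\rm eV}}\right)^2\left(\frac{w}{87~{\rm km/s}}\right)^4. \label{dwarfbound}
\end{equation}
The fast orbital motion of the dwarf and the depth of the Galactic potential cancel exactly. Only internal and tidal motions enter $w$. If the particles stay bound in a well with central escape speed $V$, then $w^2\le V^2/2$. Even this extreme value gives a last term below $0.06$ for $V=60$ km/s and the reference $\delta$.

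The second bound allows any early history of the Milky Way. Suppose that for a time $T$ the Galaxy has been static and phase mixed, with a flat rotation curve and Maxwellian velocities. The average of $F$ over that time satisfies
\begin{equation}
\overline F_{\rm MW}\ge1-\frac{2}{\delta\,\sigma^2T}. \label{MWbound}
\end{equation}
An earlier merger can therefore delay the signal or interrupt it for a limited time, but cannot keep it off. For example, take $\delta=6\times10^{-26}$ eV and $T=10$ Gyr. Then $\overline F_{\rm MW}\ge0.72$, while the last term in Eq.~(\ref{dwarfbound}) is $0.03$ for $w=20$ km/s.

\subsection{Recombination, colliders and DM direct detection}

Before halos form, the DM at each point belongs to a single stream and has a single age. Hence $F=1-P^2$ at recombination, although the oscillations have already begun. All rows of Table \ref{tab} have $\Sigma F/m<10^{-29}$ cm$^3$\,s$^{-1}$\,GeV$^{-1}$ at that time. This is well below the Planck limit of $3.2\times10^{-28}$ in the same units \cite{Planck}, even if all the energy is deposited.

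For $\theta\sim10^{-4}$, the width of $\phi_1$ is of order $10^{-11}$ GeV. It exceeds the expansion rate at a temperature of 100 GeV by about three orders of magnitude, so the two sectors thermalize. The collider production of $\phi_1$ is suppressed by $\theta^2$. The DM has no tree level scattering on nuclei, because kinetic mixing is forbidden and $\chi$ has no Yukawa coupling.

\section{Conclusion and discussion}

Oscillating DM that annihilates through a vector current is sensitive to the age difference between the colliding particles. We have calculated this difference for self-similar halos and obtained the annihilation rate in Eq.~(\ref{main}). With a splitting near $10^{-26}$ eV, the Milky Way has the usual $s$-wave signals while the rate inside dwarfs is smaller by a factor of several hundred. This replaces the factor of 5--10 given by the linear law of Ref.~\cite{Jia} and removes its $10^{-4}$ mass tuning. It also needs none of the light fields used in Refs.~\cite{Background,Sommerfeld,Berlin}.

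We have assumed the primordial asymmetry without specifying its origin. The precise suppression depends on the halo model, and only the weaker bounds (\ref{dwarfbound}) and (\ref{MWbound}) have been shown beyond it. A cosmological simulation could remove this dependence by integrating Eq.~(\ref{clock}) along each trajectory.

The scenario has several observable consequences. The smooth halos of M31 and of galaxy clusters should have the same cross section as a saturated Milky Way, whereas linear and $p$-wave laws make clusters much brighter. Small subhalos remain coherent, so their internal annihilation is multiplied by $1-P^2$. Halos of intermediate mass measure $\delta$: for the reference value, $\sigma=60$ km/s gives $F\simeq0.26$. Galactic antiproton limits apply as they do for ordinary DM. Finally, a confirmed dwarf signal at the full GC cross section would exclude the range of $\delta$ considered here.

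\appendix

\section{The relic abundances}
\label{app:relic}

Let $Y_\pm$ be the yields of $\chi$ and $\bar\chi$, with $\eta=Y_+-Y_-$ conserved, and let $x$ be $m$ divided by the temperature. The Boltzmann equations are
\begin{equation}
\frac{dY_\pm}{dx}=-\frac{\Lambda}{x^2}\left(Y_+Y_--Y_{\rm eq}^2\right),\qquad\Lambda\propto m\Sigma.
\end{equation}
After freeze-out at $x_f\simeq23$ the last term can be dropped, and $d\ln(Y_-/Y_+)/dx=-\Lambda\eta/x^2$. At $x_f$ the yields are of order $x_f^2/\Lambda$, so the initial logarithm is of order $\Lambda\eta/x_f^2$. To leading order in $1/x_f$,
\begin{equation}
\frac{1-P}{1+P}=e^{-\Lambda\eta/x_f}.
\end{equation}
The final total yield is $\eta/P$. In the symmetric limit this is $2x_f/\Lambda$, so the observed yield equals $2x_f/\Lambda_{\rm th}$. Substituting $\eta=2Px_f/\Lambda_{\rm th}$ gives Eq.~(\ref{P}). For $m=120$ GeV one needs $\eta\simeq3.6\times10^{-12}$.

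The neglected terms, including the logarithmic dependence of $x_f$ on $\Sigma$, change the exponent by several per cent. We have also dropped thermal corrections to Eq.~(\ref{Sigma}). For our masses they increase the cross section at freeze-out and so reduce $1-P^2$.

The stable scalar is depleted by $\phi_2\phi_2\to\phi_1\phi_1$, with $\sigma v_r=\lambda^2v_r/(32\pi m_\phi^2)$. For $\lambda=1$ and $v_r=0.15$ this is about $80\,\Sigma_{\rm th}$. Annihilations of $\chi$ keep producing $\phi_2$ until $x\sim(2$--$3)x_f$, so we estimate that $\phi_2$ makes up a fraction $(2$--$3)/80$ of the DM. We neglect this contribution to the density. Its present annihilation signal is suppressed by the square of this fraction and by $v_r$. It corresponds to about $10^{-29}$ cm$^3$/s in the Galaxy and $10^{-30}$ cm$^3$/s in dwarfs.

\section{Ages for general histories}
\label{app:history}

To prove Eq.~(\ref{dwarfbound}), take two independent particles at the same point. Since $1-\cos z\le z^2/2$,
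\begin{equation}
1-|C|^2=\langle1-\cos\delta(\tau-\tau')\rangle\le\delta^2\,{\rm Var}(\tau). \label{var}
\end{equation}
Let $\bm X(t)$ be the trajectory of the center of the dwarf or its progenitor. Define $\bm y=\bm x-\bm X$, $\bm u=\dot{\bm y}$ and
\begin{equation}
\psi(\bm y,t)=\Phi(\bm X+\bm y,t)-\Phi(\bm X,t)+\ddot{\bm X}\cdot\bm y.
\end{equation}
Then
\begin{equation}
\Phi-\frac{v^2}{2}=\psi-\frac{u^2}{2}-\frac{d}{dt}\big(\dot{\bm X}\cdot\bm y\big)+\Big[\Phi(\bm X,t)-\frac{\dot X^2}{2}\Big].
\end{equation}
The bracket is the same for all particles. The quantity $\dot{\bm X}\cdot\bm y$ vanishes as $t^{1/3}$ in the early Hubble flow, and today it is equal for particles at the same point. Up to a common constant, therefore, $\tau=\int_0^{t_0}(\psi-u^2/2)\,dt$. Minkowski's inequality gives
\begin{equation}
\sqrt{{\rm Var}(\tau)}\le\int_0^{t_0}\sqrt{{\rm Var}(\psi-u^2/2)}\;dt=w^2t_0.
\end{equation}
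With Eqs.~(\ref{F}) and (\ref{var}), this proves the bound. For particles bound in a well centered on $\bm X$, we have $\psi\ge0$ and $\psi+u^2/2\le V^2/2$. Hence $|\psi-u^2/2|\le V^2/2$ and $w^2\le V^2/2$.

To prove Eq.~(\ref{MWbound}), let the potential be static from a time $t_1$ on, with $\bm x\cdot\nabla\Phi=v_c^2$. Equations (\ref{clock}) and (\ref{eom}) give
\begin{equation}
\frac{d}{dt}(\tau+\bm x\cdot\bm v)=1-v_c^2+E, \label{static}
\end{equation}
and $E$ is conserved. By phase mixed we mean that at $t_1$ the coarse grained distribution and the coarse grained mean of $e^{i\delta(\tau+\bm x\cdot\bm v)}$ depend only on the integrals of motion. Call this mean $g$. It contains the whole earlier history, and we use only $|g|\le1$.

At a fixed point, $E=K+\Phi(\bm x)$. Let $h(K)$ be the average of $g\,e^{-i\delta\bm x\cdot\bm v}$ over the velocities with $v^2/2=K$, so that $|h|\le1$. By Eq.~(\ref{static}),
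\begin{equation}
|C(t_1+s)|=\Big|\int_0^\infty p(K)\,h(K)\,e^{i\delta Ks}\,dK\Big|.
\end{equation}
For a Maxwellian, $p(K)=2\sqrt{K/\pi}\,\sigma^{-3}e^{-K/\sigma^2}$ and $\int p^2dK=1/(\pi\sigma^2)$. Extending the $s$ integral to the whole line and applying Plancherel's theorem gives
\begin{equation}
\int_0^T|C(t_1+s)|^2\,ds\le\frac{2\pi}{\delta}\int_0^\infty p^2\,dK=\frac{2}{\delta\sigma^2}.
\end{equation}
Since $F\ge1-|C|^2$, Eq.~(\ref{MWbound}) follows.

\section{Collisions and matter effects}
\label{app:small}

Take $g_\chi\simeq g_\phi$ and a DM number density $n=1$ cm$^{-3}$, which corresponds to about 100 pc from the GC. The elastic cross section is of order $g_\chi^4m^2/(4\pi M^4)\sim10^{-35}$ cm$^2$, so the probability of a collision within $t_0$ is of order $10^{-10}$. The annihilated fraction $n\Sigma t_0$ is below $10^{-7}$. Forward scattering shifts the energies of $\chi$ and $\bar\chi$ by $U\sim g_\chi^2n/M^2\lesssim10^{-37}$ eV, which gives a phase $Ut_0\lesssim10^{-4}$.

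For the reference splitting, oscillations begin at $t\simeq1/\delta\simeq4\times10^{10}$ s. At that time $n\simeq2\times10^5$ cm$^{-3}$ and $U\lesssim10^{-6}\delta$. Since $U\propto t^{-3/2}$, the matter term dominates only while $\delta t\lesssim10^{-4}$, before any appreciable phase has developed. Collisions end still earlier. They conserve $\chi$ number and leave $P$ unchanged.

After kinetic decoupling at a time $t_{\rm kd}\ll1$ s, thermal velocities fall as $v^2\propto1/t$ during radiation domination, and faster afterwards. The resulting age spread is of order $v_{\rm kd}^2t_{\rm kd}\ln(t_{\rm eq}/t_{\rm kd})$, where $t_{\rm eq}$ is the time of matter--radiation equality. This is negligible compared with $1/\delta$. Finally, before streams cross, the Hamilton--Jacobi relation $\nabla\tau=-\bm v$ fixes all age differences in terms of the flow at that time. We may therefore continue the matter era flow back to $t=0$, as was done in Section III and Appendix \ref{app:history}.

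\begin{thebibliography}{99}
\bibitem{Goodenough} L.~Goodenough and D.~Hooper, arXiv:0910.2998.
\bibitem{Daylan} T.~Daylan {\it et al.}, arXiv:1402.6703.
\bibitem{Calore} F.~Calore, I.~Cholis and C.~Weniger, arXiv:1409.0042.
\bibitem{Cuoco1} A.~Cuoco, M.~Kr\"amer and M.~Korsmeier, arXiv:1610.03071.
\bibitem{Cui} M.-Y.~Cui, Q.~Yuan, Y.-L.~S.~Tsai and Y.-Z.~Fan, arXiv:1610.03840.
\bibitem{Cuoco2} A.~Cuoco, J.~Heisig, M.~Korsmeier and M.~Kr\"amer, arXiv:1704.08258.
\bibitem{Heisig} J.~Heisig, M.~Korsmeier and M.~W.~Winkler, arXiv:2005.04237.
\bibitem{Raman} K.~Raman, D.~Folsom, M.~Kaplinghat, M.~Lisanti and B.~R.~Safdi, arXiv:2607.27326.
\bibitem{Circiello} A.~Circiello {\it et al.}, arXiv:2605.25586.
\bibitem{Jia} L.-B.~Jia, arXiv:1703.06938.
\bibitem{Kopp} J.~Kopp, J.~Liu, T.~R.~Slatyer, X.-P.~Wang and W.~Xue, arXiv:1609.02147.
\bibitem{Choquette} J.~Choquette, J.~M.~Cline and J.~M.~Cornell, arXiv:1604.01039.
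\bibitem{Background} {\it Sommerfeld Enhancement from Background Force and the Galactic Center GeV Excess}, arXiv:2512.24188.
\bibitem{Sommerfeld} {\it Aspects of Sommerfeld Enhancement in the light of Halo gamma-ray excess}, arXiv:2512.24662.
\bibitem{Murayama} H.~Murayama, arXiv:2512.01404.
\bibitem{Hardy} E.~Hardy, R.~Lasenby and J.~Unwin, arXiv:1402.4500.
\bibitem{Berlin} A.~Berlin, J.~W.~Foster, D.~Hooper and G.~Krnjaic, arXiv:2504.12372.
\bibitem{Buckley} M.~R.~Buckley and S.~Profumo, arXiv:1109.2164.
\bibitem{Cirelli} M.~Cirelli, P.~Panci, G.~Servant and G.~Zaharijas, arXiv:1110.3809.
\bibitem{Tulin} S.~Tulin, H.-B.~Yu and K.~M.~Zurek, arXiv:1202.0283.
\bibitem{Cline} J.~M.~Cline, G.~Gambini, S.~D.~McDermott and M.~Puel, arXiv:2010.12583.
\bibitem{Pikovski} I.~Pikovski, M.~Zych, F.~Costa and \v{C}.~Brukner, Nature Phys. {\bf 11}, 668 (2015).
\bibitem{Graesser} M.~L.~Graesser, I.~M.~Shoemaker and L.~Vecchi, arXiv:1103.2771.
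\bibitem{Iminniyaz} H.~Iminniyaz, M.~Drees and X.~Chen, arXiv:1104.5548.
\bibitem{Steigman} G.~Steigman, B.~Dasgupta and J.~F.~Beacom, arXiv:1204.3622.
\bibitem{Zhang} P.-M.~Zhang, M.~Elbistan, P.~A.~Horvathy and P.~Kosi\'nski, Eur. Phys. J. Plus {\bf 135}, 223 (2020).
\bibitem{Fillmore} J.~A.~Fillmore and P.~Goldreich, Astrophys. J. {\bf 281}, 1 (1984).
\bibitem{Bertschinger} E.~Bertschinger, Astrophys. J. Suppl. {\bf 58}, 39 (1985).
\bibitem{Escudero} M.~Escudero, S.~J.~Witte and D.~Hooper, arXiv:1709.07002.
\bibitem{McKeown} D.~McKeown {\it et al.}, arXiv:2111.03076.
\bibitem{Geringer} A.~Geringer-Sameth, S.~M.~Koushiappas and M.~Walker, arXiv:1408.0002.
\bibitem{Planck} N.~Aghanim {\it et al.} (Planck Collaboration), arXiv:1807.06209.
\end{thebibliography}

\end{document}
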